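\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cU{\mathcal{U}}
\def\one{\mathbf{1}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Generic absence of aci$\sigma$: a short proof]{A short proof that generic expanding circle maps have no absolutely continuous invariant $\sigma$-finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Bochi proved that $C^1$-generic expanding circle maps preserve no absolutely continuous $\sigma$-finite measure. We deduce their theorem from the Baire property of analytic sets, using a single change of coordinates.
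\end{abstract}


\maketitle

\section{Introduction}

A map may preserve the class of Lebesgue measure and yet preserve no absolutely continuous $\sigma$-finite measure. Such maps are said to be of \emph{type III}, and the first one was found by Ornstein~\cite{O}. Among non-singular automorphisms of a Lebesgue space they are generic~\cite{IT,CHP}. For expanding maps of the circle, the situation depends on the regularity:
\begin{itemize}
\item every $C^2$ map has an absolutely continuous invariant probability~\cite{KS};
\item there are $C^1$ maps of type III (Bruin and Hawkins~\cite{BH}; see Kosloff~\cite{Ko} for an Anosov counterpart);
\item a $C^1$-generic map is ergodic and conservative, but has no absolutely continuous invariant probability (Quas~\cite{Q}; see also~\cite{CQ});
\item a $C^1$-generic map is of type III (Avila and Bochi~\cite{AB}, answering a question of Quas).
\end{itemize}

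This note gives a simpler proof of the last result. The proof in~\cite{AB}, which is the only earlier one we know, makes the first return maps to most small Markov intervals distorted. It passes to a piecewise linear map, modifies that map on infinitely many intervals, analyzes the singularities, distortion and ergodicity of the outcome, and finally smooths it.

None of these steps is needed here. The idea is as follows. A generic map has at most one invariant density, up to scale. If such densities existed for a non-meager set of maps then, for general topological reasons, they would look alike for most maps in some open set. But there are changes of coordinates that move a map very little and alter densities by a definite amount. The price of this indirect argument is that, unlike~\cite{AB}, it does not describe the residual set by explicit open conditions.

Two ideas come from~\cite{AB}: looking at an interval where the density is nearly constant, and spreading a definite distortion along a long piece of orbit. Building a $C^1$ conjugacy from an approximate solution of a cohomological equation is a known device; see Navas~\cite{N}. Our almost invariant sets are a rudimentary form of Rokhlin towers. The way we use the Baire property is modeled on Pettis's theorem \cite[Theorem~9.9]{Ke} and on Hjorth's turbulence~\cite{Hj}.

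\smallskip

We turn to the exact statement. Write $m$ for the Lebesgue probability measure on $\T^1=\R/\Z$. A $C^1$ map $f:\T^1\to\T^1$ is \emph{expanding} if there are $c>0$ and $\lambda>1$ with $|(f^n)'(x)|>c\lambda^n$ for all $x$ and $n$. These maps, with the $C^1$ topology, form the space $\cE^1$. An \emph{aci$\sigma$} for $f$ is a non-zero $\sigma$-finite $f$-invariant measure $\mu\ll m$.

\begin{thm}[Avila--Bochi]\label{t.main}
The maps that have no aci$\sigma$ form a residual subset of $\cE^1$.
\end{thm}

\section{Some preliminaries}

\subsection{Two classical facts}

Apart from basic measure theory, functional analysis and Baire's theorem, we only use the following two textbook results.

\begin{fact}[\cite{KS}; see also {\cite[\S III.1]{M}}]\label{f.smooth}
Every $C^2$ map in $\cE^1$ has an ergodic invariant probability $\mu=h\,m$ whose density $h$ is bounded away from $0$ and $\infty$.
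\end{fact}

\begin{fact}[Lusin--Sierpi\'nski; see {\cite[Theorem~21.6]{Ke}}]\label{f.baire}
Let $X$ and $Y$ be Polish spaces, and let $F\subset X$ be the projection of a Borel subset of $X\times Y$. Then $F$ has the Baire property, that is, $F\mathbin{\triangle}U$ is meager for some open set $U\subset X$.
\end{fact}

The set $\cE^1$ is open in $C^1(\T^1,\T^1)$. Hence it is a Polish space, and $C^2$ maps are dense in it.

\subsection{Invariant densities}

The transfer operator of $f\in\cE^1$ is
$$
L_f\phi(y)=\sum_{f(x)=y}\frac{\phi(x)}{|f'(x)|}\,,
\quad\text{so that}\quad
\int u\cdot L_f\phi\,dm=\int (u\circ f)\cdot\phi\,dm
$$
if $u,\phi\ge0$, or if $u\in L^\infty$ and $\phi\in L^1$. Local inverse branches vary $C^1$-continuously with $f$. So for continuous $\psi$ and fixed $n$, the function $L_f^n\psi\in C(\T^1)$ depends continuously on $f$.

An \emph{invariant density} for $f$ is a measurable function $\rho:\T^1\to[0,\infty)$, not a.e.\ zero and not necessarily integrable, such that $L_f\rho=\rho$ a.e. The aci$\sigma$'s of $f$ are exactly the measures $\rho\,m$ with $\rho$ an invariant density.

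If $H$ is an orientation-preserving $C^1$ diffeomorphism of $\T^1$, then $f\mapsto H\circ f\circ H^{-1}$ is a homeomorphism of $\cE^1$. If $\tilde\rho$ is an invariant density for $H\circ f\circ H^{-1}$, then $(\tilde\rho\circ H)\cdot H'$ is one for $f$.

\subsection{Generic uniqueness}

The next lemma is known: it follows from the generic ergodicity and conservativity proved in~\cite{Q}, together with \cite[Theorem~1.5.6]{A}. We include a proof, along standard lines, for completeness.

\begin{lemma}\label{l.unique}
There is a residual set $\cG\subset\cE^1$ such that any two invariant densities of a map $f\in\cG$ are proportional.
\end{lemma}

\begin{proof}
Let $\cG$ consist of the maps $f$ such that:
\begin{enumerate}
\item every $u\in L^\infty(m)$ with $u\circ f=u$ is constant;
\item $\sum_{n\ge0}L_f^n1=\infty$ everywhere.
\end{enumerate}
By fact~\ref{f.smooth}, $C^2$ maps belong to $\cG$; for (ii), note that $L_f^n1\ge\inf h/\sup h$. By the Hahn--Banach theorem, (i) says that each member of a countable basis of open sets of $\{\phi\in L^1;\ \int\phi\,dm=0\}$ contains a function $\psi-L_f\psi$ with $\psi$ continuous. By compactness, (ii) says that for each integer $k$ some partial sum exceeds $k$ everywhere. These are countably many open conditions on $f$, so $\cG$ is a dense $G_\delta$.

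Fix $f\in\cG$. Given a set $B$ with $m(B)>0$, let $Y=\bigcup_{n\ge0}f^{-n}(B)$ and $W=Y\setminus f^{-1}(Y)$. The sets $f^{-n}(W)$ are disjoint, so $\int_W\sum L_f^n1\,dm\le1$. Hence $m(W)=0$ by (ii), and then $m(Y)=1$ by (i). Thus $\bigcap_n f^{-n}(Y)$ has full measure, that is, almost every orbit visits $B$ infinitely often. If $\phi\ge0$ is not a.e.\ zero, we get $\int_B\sum L_f^n\phi\,dm=\int\phi\sum\one_B\circ f^n\,dm=\infty$. As $B$ is arbitrary,
\begin{equation}\label{e.diverge}
\sum_{n\ge0}L_f^n\phi=\infty\quad\text{a.e.}
\end{equation}
In particular, invariant densities are a.e.\ positive.

Now let $\rho_1,\rho_2$ be invariant densities, $c>0$, and $\eta=\min(\rho_1,c\rho_2)$. Then $\phi=\eta-L_f\eta$ is non-negative and $\sum L_f^n\phi\le\eta<\infty$, so $\phi=0$ by~\eqref{e.diverge}. Therefore $\rho_1-\eta$ is fixed by $L_f$, and so it is a.e.\ zero or a.e.\ positive. In other words, $\{\rho_1/\rho_2>c\}$ has measure $0$ or $1$ for every $c$. Hence $\rho_1/\rho_2$ is a.e.\ constant.
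\end{proof}

\section{Plan of proof}

\begin{defn}\label{d.flat}
Given an interval $I\subset\T^1$, a function $\rho$ is \emph{flat on $I$} if
$$
m\{x\in I;\ 1<\rho(x)<1.1\}>.9\,m(I).
$$
Let $\cF_I$ be the set of maps in $\cE^1$ that have an invariant density which is flat on $I$.
\end{defn}

The theorem rests on two propositions.

\begin{prop}\label{p.baire}
Each set $\cF_I$ has the Baire property.
\end{prop}

\begin{prop}\label{p.conj}
For every $C^2$ map $f\in\cE^1$ there are $C^1$ diffeomorphisms $H_n$ of $\T^1$ such that, as $n\to\infty$:
\begin{enumerate}
\item $H_n\to\mathrm{id}$ uniformly, and $H_n'\ge1/2$;
\item $H_n\circ f\circ H_n^{-1}\to f$ in the $C^1$ topology;
\item for every interval $I$, the measures of $I\cap\{H_n'<.7\}$ and of $I\cap\{H_n'>1.3\}$ both tend to $m(I)/2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of theorem~\ref{t.main}]
Any invariant density, multiplied by a suitable constant, takes values in $(1,1.1)$ on a set of positive measure. By Lebesgue's density theorem it is then flat on some dyadic interval. So it suffices to show that each $\cF_I$ is meager.

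Suppose that $\cF_I$ is not meager. By proposition~\ref{p.baire}, there is a non-empty open set $\cU\subset\cE^1$ such that $\cU\setminus\cF_I$ is meager. Apply proposition~\ref{p.conj} to a $C^2$ map $f\in\cU$. Fix $H=H_n$, with $n$ so large that $H\circ f\circ H^{-1}\in\cU$, $m(I\setminus H^{-1}(I))<.1\,m(I)$, and
\begin{equation}\label{e.two}
m(I\cap\{H'<.7\})>.4\,m(I),\qquad m(I\cap\{H'>1.3\})>.4\,m(I).
\end{equation}

The set of $g\in\cU$ such that $\tilde g=H\circ g\circ H^{-1}\in\cU$ is open, and it contains $f$. Since $g\mapsto\tilde g$ is a homeomorphism, each of the three conditions
$$
g\in\cG,\qquad g\in\cF_I,\qquad \tilde g\in\cF_I
$$
fails only on a meager part of this open set. Choose $g$ satisfying all three. Let $\rho$ and $\tilde\rho$ be invariant densities for $g$ and $\tilde g$, respectively, that are flat on $I$. By lemma~\ref{l.unique}, there is $c>0$ such that
\begin{equation}\label{e.prop}
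(\tilde\rho\circ H)\cdot H'=c\,\rho\quad\text{a.e.}
\end{equation}

Let $Z$ and $\tilde Z$ be the subsets of $I$ where $\rho$ and $\tilde\rho$, respectively, take values in $(1,1.1)$, and let $E=Z\cap H^{-1}(\tilde Z)$. Since $H'\ge1/2$,
$$
m(I\setminus E)\le m(I\setminus Z)+m(I\setminus H^{-1}(I))+2\,m(I\setminus\tilde Z)<.4\,m(I).
$$
So $E$ meets both sets in~\eqref{e.two} in positive measure. By~\eqref{e.prop}, we have $c/1.1<H'<1.1\,c$ a.e.\ on $E$. The first set then gives $c<1$ and the second gives $c>1$, a contradiction.
\end{proof}

The first proposition is a routine verification, which we carry out now. The second is proved in section~\ref{s.conj}.

\begin{proof}[Proof of proposition~\ref{p.baire}]
Let $L^0$ be the space of measurable functions $\T^1\to\R$, modulo null sets, with the topology of convergence in measure. It is a Polish space for the metric $\|\phi-\psi\|_0$, where $\|\phi\|_0=\int\min(|\phi|,1)\,dm$, and continuous functions are dense in it. The set $\cF_I$ is the projection of
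$$
\{(f,\rho)\in\cE^1\times L^0;\ \rho\ge0,\ \rho\text{ is flat on }I,\ L_f\rho=\rho\}.
$$
The first condition is closed and the second is open. By fact~\ref{f.baire}, it is enough to check that $(f,\rho)\mapsto L_f\rho\in L^0$ is continuous.

Let $\Lambda_f=\max|f'|>1$. At every point $y$ we have
$$
\min(|L_f\phi|,1)\le\Lambda_f\,L_f\min(|\phi|,1).
$$
Indeed, the right side is at least $1$ if $|\phi|\ge1$ at some preimage of $y$, and at least $|L_f\phi(y)|$ otherwise. Integrating, we get $\|L_f\phi\|_0\le\Lambda_f\|\phi\|_0$. Now let $(f_n,\rho_n)\to(f,\rho)$. For continuous $\psi$ we know that $L_{f_n}\psi\to L_f\psi$, so the triangle inequality gives
$$
\limsup_{n\to\infty}\|L_{f_n}\rho_n-L_f\rho\|_0\le2\Lambda_f\|\rho-\psi\|_0.
$$
The right side can be made arbitrarily small.
\end{proof}

\section{Proof of proposition~\ref{p.conj}}\label{s.conj}

Let $f\in\cE^1$ be $C^2$, and let $\mu=h\,m$ be given by fact~\ref{f.smooth}. We will take $H_n'$ proportional to $1+u_n$, where $u_n$ is almost invariant and close to the indicator function of a set of measure about $1/2$.

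\subsection{Step 1. Almost invariant functions}

Given $n$, take an interval $B$ with $0<\mu(B)<1/n^2$. By ergodicity, the measure of $B\cup f^{-1}(B)\cup\dots\cup f^{-t}(B)$ increases to $1$ as $t\to\infty$, and it does so by steps smaller than $1/n^2$. So for some $t$ this union is a set $A_n$ with $|\mu(A_n)-1/2|<1/n^2$. Since $A_n\mathbin{\triangle}f^{-1}(A_n)\subset B\cup f^{-t-1}(B)$ and $\mu$ is invariant,
$$
\mu\big(A_n\mathbin{\triangle}f^{-k}(A_n)\big)\le 2k/n^2<2/n\qquad\text{for }0\le k<n.
$$
Choose a continuous $\phi_n:\T^1\to[0,1]$ with $\|\phi_n-\one_{A_n}\|_{L^1(\mu)}<1/n$, and put
$$
u_n=\frac1n\sum_{k=0}^{n-1}\phi_n\circ f^k.
$$
Then $u_n:\T^1\to[0,1]$ is continuous, and
\begin{equation}\label{e.u}
\sup|u_n\circ f-u_n|\le1/n,\qquad \|u_n-\one_{A_n}\|_{L^1(\mu)}\le3/n.
\end{equation}

By~\eqref{e.u}, every weak limit point of the bounded sequence $(u_n)$ in $L^2(\mu)$ is $f$-invariant and has integral $1/2$. By ergodicity it is the constant $1/2$. Hence $u_n\to1/2$ weakly. Testing against $\one_I/h$, we obtain
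\begin{equation}\label{e.weak}
\int_Iu_n\,dm\to\frac{m(I)}2\qquad\text{for every interval }I.
\end{equation}

\subsection{Step 2. The change of coordinates}

For $x\in[0,1]$, let
$$
H_n(x)=c_n\int_0^x(1+u_n)\,dm,
$$
where $c_n\in[1/2,1]$ is chosen so that $H_n(1)=1$. This defines a $C^1$ diffeomorphism of $\T^1$ with $1/2\le H_n'\le2$. By~\eqref{e.weak}, $c_n\to2/3$ and $H_n\to\mathrm{id}$ pointwise. The convergence is uniform because the $H_n$ are $2$-Lipschitz. This proves~(i).

It follows that $H_n^{-1}\to\mathrm{id}$ and $H_n\circ f\circ H_n^{-1}\to f$ uniformly. Moreover,
$$
(H_n\circ f\circ H_n^{-1})'(y)=\frac{1+u_n(f(x))}{1+u_n(x)}\,f'(x),\qquad\text{where }x=H_n^{-1}(y).
$$
By~\eqref{e.u} the fraction is within $1/n$ of $1$. As $f'$ is uniformly continuous, (ii) follows.

Finally, $u_n-\one_{A_n}\to0$ in $L^1(m)$, by~\eqref{e.u} and because $\inf h>0$. So the difference between $H_n'$ and the function equal to $4/3$ on $A_n$ and to $2/3$ elsewhere tends to $0$ in measure. Also $m(I\cap A_n)\to m(I)/2$, by~\eqref{e.weak}. This proves~(iii), and completes the proof of theorem~\ref{t.main}. \qed

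\end{document}
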